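\documentclass[12pt]{amsart}
\usepackage{amsthm, amsmath, amssymb, fullpage, hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uhp}{\mathbb{H}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\Ord}{\operatorname{Ord}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Local integrability of rational functions]{Local integrability of rational functions for all exponents and in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

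\begin{document}

\begin{abstract}
Knese characterized the numerators $Q$ for which $Q/P$ is locally in $L^{\p}(\R^2)$ when $\p\geq 1$ and $P$ is a stable polynomial with an isolated real zero. We extend his test to every $\p>0$, every analytic denominator, and any number of variables. In two variables we also give explicit generators for the ideal of such numerators and, for every stable $P$, a closed dimension formula. In $d+1$ variables the test is read off from a resolution of a discriminant in $d$ variables. Finally, we construct stable polynomials with prescribed local models. The construction shows that the problem for stable polynomials in $d+1$ variables involves arbitrary non-negative analytic functions with an isolated zero in $\R^d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose a polynomial $P$ has no zeros in the polydisk $\D^n$. For which polynomials $Q$ does $Q/P$ lie in the Hardy space $H^{\p}(\D^n)$? On each disk through the origin $Q/P$ is a rational function in the Smirnov class, so it is equivalent to ask whether $Q/P\in L^{\p}(\T^n)$. This can be checked one boundary point at a time. A Cayley transform moves the point to $0\in\R^n$ and makes $P$ \emph{stable}, meaning that it has no zeros in the product of upper half-planes $\uhp^n$. We are led to the ideal
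\[
\mcI_P^{\p}=\{Q\in\C\{z_1,\dots,z_n\}: Q/P\in L^{\p}_{loc}\},\qquad 0<\p\leq\infty .
\]
Here $\C\{\cdot\}$ denotes convergent power series, and $L^{\p}_{loc}$ consists of the functions that are in $L^{\p}$ on some neighborhood of $0$ in $\R^n$.

For $n=2$, a description of $\mcI_P^{\infty}$ was conjectured and partly proved by Bickel-Knese-Pascoe-Sola \cite{BKPS}, and the proof was completed by Koll\'ar \cite{Kol}. Knese \cite{K} then gave a membership test, a basis, and a dimension formula for $1\leq\p<\infty$, assuming that the stable polynomial $P$ has no factor in common with its reflection $\bar P$. This assumption makes the real zero isolated. His paper leaves open curves of zeros, exponents $\p<1$, and more variables. The first two issues go together, since an uncancelled curve of zeros forces $\p<1$. For $n\geq 3$, the ideal $\mcI_P^\infty$ is studied in \cite{BKPS2} at smooth points of the zero set, and \cite{BPS, Kra} give integrability criteria for derivatives of rational inner functions of degree one in a variable.

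In this paper we give a membership test with none of these restrictions. It does not even require stability. In two variables we also describe the whole ideal in the same generality.

\subsection{First examples}

Two examples show what changes below $\p=1$.

\begin{example}\label{ex1}
The polynomial $(1-zw)(2-z-w)^2$ has one factor vanishing on a curve in $\T^2$ and another vanishing only at $(1,1)$. In the half-plane it becomes a constant times $P=(x+y)(x+y-2ixy)^2$. With $Y=x+y$ we have $|P|\approx |Y|(|Y|+x^2)^2$ near $0$ in $\R^2$. For $\p\geq1$ every element of $\mcI_P^{\p}$ is divisible by $Y$. For $\p<1$ the curve $Y=0$ causes no trouble away from the origin, and the region $|Y|\leq x^2$ decides the matter. Our results give
\[
\mcI_P^{\p}=\begin{cases}
\C\{x,y\} & \text{for } 0<\p<1/2\\
(x,Y) & \text{for } 1/2\leq \p<3/5\\
(x^2,Y) & \text{for } 3/5\leq \p<3/4\\
(x^3,xY,Y^2) & \text{for } 3/4\leq\p<1. \qquad\diamond
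\end{cases}
\]
\end{example}

\begin{example}\label{ex2}
The inequalities of \cite{K} are not sufficient when $\p<1$, even at an isolated zero. For the stable polynomial $P=\prod_{j=1}^3(y+jx-ijxy)$ and $Q=1$ they reduce to $\p<3/4$. But $P$ vanishes to order three, so $1/P\notin L^{\p}_{loc}$ for $\p\geq 2/3$. The divergence comes from the region between the branches, which those inequalities do not examine. $\diamond$
\end{example}

\subsection{Main theorems}

We begin with two variables. Let $P\in\C\{x,y\}$ be nonzero with $P(0,0)=0$. After a real linear change of variables, $P(0,y)\not\equiv0$. (For stable $P$, the substitution $x\mapsto x+y$ achieves this and preserves stability.) Discarding a unit, we may assume that $P$ is a Weierstrass polynomial, and we factor it into Puiseux series:
\begin{equation}\label{factor}
P(x,y)=\prod_{j=1}^M(y-\zeta_j(x)),\qquad \zeta_j\in\C\{x^{1/k}\},\quad \zeta_j(0)=0 .
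\end{equation}
The roots may be listed in any order. We write $\Ord$ for the order of vanishing in $x$.

\begin{definition}\label{defO}
A \emph{ray} is a substitution $x^{1/k}=\omega t$ with $\omega^{2k}=1$ and $t>0$ small, so that $x$ is real. On each ray, $|\Im\zeta_j|$ is comparable to $|x|^K$ for some $K\in(0,\infty]$, where $|x|^\infty=0$. Let $K_j$ be the largest of these $2k$ exponents, and set
\[
O_{ij}=\min\{\Ord(\zeta_i-\zeta_j),K_i,K_j\}.
\]
For $Q\in\C\{x,y\}$ and finite $n$, let
\[
O(n,\zeta_j,Q)=\min_{\nu\geq0}\big\{\Ord\,(\partial_y^\nu Q)(x,\zeta_j(x))+\nu n\big\}.
\]
This is the order in $x$ of $Q(x,\zeta_j(x)+x^nY)$, with $Y$ an indeterminate.
\end{definition}

If $P$ comes from a stable polynomial, the Puiseux factorization theorem of \cite{BKPS} (see also \cite{Ksurvey}) says that each root either belongs to $\R\{x\}$ or has the form
\begin{equation}\label{stableroots}
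\zeta_j=-q_j(x)-x^{2L_j}\psi_j(x^{1/k}),\qquad q_j\in\R[x],\quad L_j\in\mathbb N,\quad \Im\psi_j(0)>0 .
\end{equation}
Then $K_j=\infty$ or $K_j=2L_j$ respectively, and every finite $O_{ij}$ is a positive integer. For roots of the form \eqref{stableroots}, the numbers $O_{ij}$ and $O(2L_j,\zeta_j,Q)$ are the ones used in \cite{K}.

The next definition specifies the scale at which each root should be tested.

\begin{definition}\label{defn}
Given $0<\p<\infty$, let $r=\lceil 1/\p\rceil-1$, so that $r\p<1\leq(r+1)\p$. For $r<j\leq M$, let
\[
n_j=\text{the $(r+1)$-st largest entry of the list } O_{1j},O_{2j},\dots,O_{jj}.
\]
Put $J=\{j>r: n_j<\infty\}$ and
\[
w_j=\sum_{i=1}^M\min\{O_{ij},n_j\}\quad(j\in J),\qquad\quad G=\prod_{j>r,\ n_j=\infty}(y-\zeta_j).
\]
\end{definition}

Conjugate roots have the same $K_j$, so $G\in\C\{x\}[y]$. Explicitly, $G=\prod f^{\max\{\mu-r,0\}}$, where $f$ runs over the irreducible factors of $P$ whose real zeros accumulate at $0$, and $\mu$ is the multiplicity of $f$.

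\begin{theorem}\label{test}
Let $P$ be as in \eqref{factor}, $0<\p<\infty$, and $Q\in\C\{x,y\}$. Then $Q\in\mcI_P^{\p}$ if and only if $G$ divides $Q$ and
\begin{equation}\label{mainineq}
O(n_j,\zeta_j,Q)>w_j-\frac{n_j+1}{\p}\qquad\text{for all } j\in J .
\end{equation}
Moreover, $\mcI_P^\infty=\mcI_P^{\p}$ for all sufficiently large $\p$.
\end{theorem}

For $\p\geq1$ we have $r=0$ and $n_j=K_j$. If in addition all roots have the form \eqref{stableroots}, then $G=1$ and \eqref{mainineq} is exactly Knese's test. In Example \ref{ex2} with $1/2\leq\p<1$ we have $n_2=n_3=1$ and $w_2=w_3=3$, which gives the threshold $2/3$.

To describe the whole ideal, set
\[
C_{ij}=\min\{O_{ij},n_i,n_j\}\quad(i,j>r),\qquad\quad b_j=(r+1)n_j-\frac{n_j+1}{\p}\quad(j\in J).
\]
For $j\in J$, let $a_j$ be the sum of $\gamma_jx^{n_j}$ and the terms of $\zeta_j$ of order less than $n_j$. If $n_j=\infty$, let $a_j=\zeta_j$. We choose the constants $\gamma_j\in\C$ so that
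\begin{equation}\label{generic}
\Ord(a_i-a_j)=C_{ij}\qquad\text{for distinct } i,j>r .
\end{equation}
This only requires $(\gamma_j)$ to avoid finitely many affine hyperplanes.

Let $N=\#J$ and $J_N=J$. For $m=N,N-1,\dots,1$, let
\begin{equation}\label{greedy}
e_m=\max_{j\in J_m}\Big(b_j+\sum_{i\in J_m\setminus\{j\}}C_{ij}\Big),\qquad \kappa_m=\max\{0,\lfloor e_m\rfloor+1\},
\end{equation}
choose an index $j_m$ attaining the maximum, and put $J_{m-1}=J_m\setminus\{j_m\}$. For $0\leq m\leq N$, let $F_m\in\C[x,y]$ be obtained by expanding $\prod_{j\in J\setminus J_m}(y-a_j)$ and deleting the terms with a non-integer power of $x$.

\begin{theorem}\label{gens}
For $P$ as in \eqref{factor} and $0<\p<\infty$,
\[
\mcI_P^{\p}=G\cdot(F_0,\ x^{\kappa_1}F_1,\ \dots,\ x^{\kappa_N}F_N).
\]
The elements $x^iGF_m$ with $1\leq m\leq N$ and $0\leq i<\kappa_m$ represent a basis of $(G)/\mcI_P^{\p}$.
\end{theorem}

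For stable polynomials the dimension can be computed without the recursion.

\begin{theorem}\label{dim}
Suppose $P$ comes from a stable polynomial and $0<\p<\infty$. Let $\prec$ be any ordering of $J$ in which $n_j$ is non-decreasing. Then
\[
\dim\big((G)/\mcI_P^{\p}\big)=\sum_{j\in J}\max\Big\{0,\ \sum_{i\prec j}C_{ij}+(r+1)n_j+1-\Big\lceil\frac{n_j+1}{\p}\Big\rceil\Big\}.
\]
\end{theorem}

At an isolated zero with $\p\geq 1$, this is equivalent to the dimension formula in \cite{K}.

\begin{example}
In Example \ref{ex1} with $1/2\leq\p<1$ we have $G=1$, $J=\{2,3\}$, and $n_2=n_3=C_{23}=2$. Thus $e_1=4-3/\p$ and $e_2=6-3/\p$. On the three ranges of $\p$ the pair $(\kappa_1,\kappa_2)$ equals $(0,1)$, $(0,2)$, $(1,3)$.

The cusp $P=y^2-x^3$ is not stable. Here $K_1=K_2=\infty$ and $O_{12}=3/2$. For $1/2\leq\p<1$ we get $N=1$, $F_0=y$, $F_1=1$, and $e_1=3-5/(2\p)$. Hence $\mcI_P^{\p}=\C\{x,y\}$ for $\p<5/6$ and $\mcI_P^{\p}=(x,y)$ for $5/6\leq\p<1$. $\diamond$
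\end{example}

Now let $x=(x_1,\dots,x_d)$. As before, any denominator can be reduced to a Weierstrass polynomial $P\in\C\{x\}[y]$, say of degree $M$. Call an analytic function on $[0,1]^d$ \emph{monomial} if it is $u^\alpha$ times an analytic function with no zeros on $[0,1]^d$.

\begin{definition}\label{defchart}
A \emph{chart} for $P$ is a real analytic map $x=\sigma(u)$, defined near $[0,1]^d$ and injective on $(0,1)^d$, such that $\sigma(0)=0$ and
\begin{itemize}
\item $P(\sigma(u),y)=\prod_{j=1}^M(y-\zeta_j(u))$ with each $\zeta_j$ analytic,
\item $|\sigma|^2$, $\det\sigma'$, and every nonzero difference of two of the functions $\zeta_1,\bar\zeta_1,\dots,\zeta_M,\bar\zeta_M$ are monomial.
\end{itemize}
An \emph{atlas} is a finite set of charts such that the sets $\sigma([0,1]^d)$ cover a neighborhood of $0$.
\end{definition}

An atlas always exists (Lemma \ref{atlas}). For a rational function of three variables, it is found by resolving a plane curve.

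A \emph{face} of a chart is a pair $E=(\sigma,l)$ with $1\leq l\leq d$. Let $\Ord_E$ be the exponent of the highest power of $u_l$ dividing a germ at $u=0$, and put
\[
A_E=1+\Ord_E\det\sigma',\qquad K_j^E=\Ord_E\Im\zeta_j .
\]
Define $O^E_{ij}$, $O^E(n,\zeta_j,Q)$, $n_j^E$, $w_j^E$ by the formulas of Definitions \ref{defO} and \ref{defn}, using $\Ord_E$, $K_j^E$, and $Q(\sigma(u),y)$. The resulting $J$ and $G$ do not depend on $l$, and we call them $J_\sigma$ and $G_\sigma$.

\begin{theorem}\label{highdim}
Let $P\in\C\{x_1,\dots,x_d\}[y]$ be a Weierstrass polynomial, fix an atlas for $P$, and let $0<\p<\infty$. Then $Q\in\mcI_P^{\p}$ if and only if, for every chart $\sigma$ in the atlas, $G_\sigma$ divides $Q(\sigma(u),y)$ in $\C\{u,y\}$ and
\begin{equation}\label{highineq}
O^E(n_j^E,\zeta_j,Q)>w_j^E-\frac{n_j^E+A_E}{\p}
\end{equation}
for all faces $E$ of $\sigma$ and all $j\in J_\sigma$. Moreover, $\mcI_P^\infty=\mcI_P^{\p}$ for all sufficiently large $\p$.
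\end{theorem}

One might hope that stability restricts the singularities enough to make charts unnecessary. Our last theorem shows that it leaves them essentially arbitrary, already when $M=1$.

\begin{theorem}\label{realize}
Let $q,g\in\R\{x_1,\dots,x_d\}$ vanish at $0$. Assume that $\nabla q(0)\in(0,\infty)^d$ and that $g>0$ on a punctured neighborhood of $0$ in $\R^d$. Then there is a polynomial $P$ with no zeros in $\uhp^{d+1}$ such that
\[
|P(x,y)|\approx|y+q(x)+ig(x)|\qquad\text{near $0$ in }\R^{d+1}.
\]
For this $P$ and $1<\p<\infty$, we have $Q\in\mcI_P^{\p}$ if and only if $|Q(x,-q(x))|^{\p}g(x)^{1-\p}$ is integrable near $0$ in $\R^d$.
\end{theorem}

Taking $d=1$ and multiplying, we see that every product $\prod_j(y+q_j(x)+ix^{2L_j})$ with $q_j\in\R[x]$, $q_j(0)=0$, $q_j'(0)>0$ is the local model of a globally stable polynomial. For the data $(2L_j,q_j)$, this answers the question of prescribing local data raised in \cite[Problem 2]{Ksurvey}. Special cases in three variables, including $g\approx|x|^{2L}$, were constructed in \cite{BKPS2}.

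We do not obtain generators or a dimension formula in three or more variables. By Theorem \ref{realize}, such a result would have to cover the weights $g^{1-\p}$ for all $g$ as above.

\begin{remark}
There is related work outside the theory of stable polynomials. Phong-Stein-Sturm \cite{PSS} treated the integrability of $|P|^{-\delta}$ on $\R^2$. Pramanik \cite{Pra} gave a necessary and sufficient condition, based on Newton diagrams, for the integrability of a given $|Q|^\epsilon/|P|^{\delta}$ on $\R^2$. It is also standard that resolving $P$ in all of its variables produces some finite list of vanishing conditions; see Saito \cite{Sai} on real multiplier ideals. An algorithm that finds generators of a complete planar ideal from a resolution is given in \cite{AAB}. So the point of Theorems \ref{test} and \ref{highdim} is their explicit form, with one inequality for each root after the first $r$. This form is what yields Theorems \ref{gens} and \ref{dim}. $\diamond$
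\end{remark}

\section{Outline of our approach}

The proofs in \cite{K} use a quadrature formula and $L^{\p}$ duality. Duality is unavailable for $\p<1$, and the quadrature formula requires $P(x,\cdot)$ to have no real zeros. We keep the idea of interpolating $Q$ in the variable $y$, but we use only $M-r$ points and estimate pointwise.

The reason for the number $M-r$ is that a pole of order $r$ is locally in $L^{\p}(\R)$. At each $y$ we can therefore afford to ignore the $r$ roots closest to $y$. These roots change with $y$, but the product of the other $M-r$ distances dominates one fixed polynomial of degree $M-r$. Interpolation at the zeros of this polynomial gives an estimate for $\int|Q/P|^{\p}dy$ that is uniform in the roots (Section \ref{onevar}). Measuring such integrals by the sizes of root clusters goes back to \cite{PSS} and to Phong-Sturm \cite{PS}.

In Section \ref{sectest} we substitute Puiseux series into the estimate and prove Theorem \ref{test}. In Section \ref{secgens} we pass from Lagrange to Newton interpolation to find generators. The ordering \eqref{greedy} and the induction that uses it are adapted from \cite[Section 8]{K}, and they resemble Bhargava's orderings \cite{Bha}. In Section \ref{sechigh} we apply the same estimate after resolving the discriminant, following Jung's classical method. Section \ref{secreal} proves Theorem \ref{realize} and is independent of the rest.

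\section{One variable estimates}\label{onevar}

In this section $\zeta_1,\dots,\zeta_M$ are complex numbers with $|\zeta_j|\leq1/4$, and $P(y)=\prod_j(y-\zeta_j)$. The polynomial $Q(y)$ has degree at most $M$, and $\|Q\|$ is the largest modulus of its coefficients. Implied constants depend only on $M$, $\p$, and a parameter $\Lambda\geq1$. For $\rho>0$ put
\[
\Pi_j(\rho)=\prod_{i=1}^M(\rho+|\zeta_i-\zeta_j|),\qquad T_j(\rho)=\sum_{\nu=0}^M|Q^{(\nu)}(\zeta_j)|\rho^\nu .
\]
We want to estimate $I=\int_{-1}^1|Q/P|^{\p}\,dy$. The lower bound is the easier one.

\begin{lemma}\label{lower}
If $0<\rho\leq3/4$ and $|\Im\zeta_j|\leq\Lambda\rho$, then
\[
I\gtrsim\rho\,\big(T_j(\rho)/\Pi_j(\rho)\big)^{\p}.
\]
If $I<\infty$, then $Q$ vanishes to order at least $\mu-r$ at each real root of $P$ of multiplicity $\mu$.
\end{lemma}

\begin{proof}
On the interval $|y-\Re\zeta_j|\leq\rho$ we have $|P|\lesssim\Pi_j(\rho)$. On polynomials of degree at most $M$, the $L^{\p}(-1,1)$ quasi-norm is comparable to the sum of the moduli of the derivatives at any point of modulus at most $\Lambda$. Applying this to $s\mapsto Q(\Re\zeta_j+\rho s)$ proves the first claim. For the second, if $Q$ vanishes to order $\nu$ at the root, then $(\mu-\nu)\p<1$, and so $\mu-\nu\leq r$.
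\end{proof}

The upper bound depends on a sorting lemma. For $j>r$, let $\mathcal X_j$ be the family of subsets of $\{1,\dots,j\}$ that contain $j$ and have $r+1$ elements.

\begin{lemma}\label{sort}
Let $r<M$ and $t_1,\dots,t_M\geq0$. For $j>r$ set $\tau_j=\min_{X\in\mathcal X_j}\max_{i\in X}t_i$. Then $\tau_{r+1},\dots,\tau_M$ are, in some order, the $M-r$ largest entries of the list $t_1,\dots,t_M$.
\end{lemma}

\begin{proof}
Take the $r$ smallest of $t_1,\dots,t_{j-1}$ and add $t_j$. The largest of these $r+1$ numbers is $\tau_j$, and removing it leaves the $r$ smallest of $t_1,\dots,t_j$. Do this for $j=r+1,\dots,M$.
\end{proof}

Fix numbers $0\leq\eta_j\leq|\Im\zeta_j|$, and for $j>r$ define
\begin{equation}\label{rho}
\rho_j=\min_{X\in\mathcal X_j}\max_{i\in X}\,(\eta_j+|\zeta_i-\zeta_j|).
\end{equation}
Thus $\rho_j$ is the $(r+1)$-st smallest of the numbers $\eta_j+|\zeta_i-\zeta_j|$ with $i\leq j$, and $\rho_j\leq 3/4$. We call $a_{r+1},\dots,a_M\in\C$ \emph{sample points} if
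\begin{equation}\label{sample}
|a_j-\zeta_j|\leq\Lambda\rho_j\qquad\text{and}\qquad\rho_i+\rho_j\leq\Lambda|a_i-a_j|\quad(i\neq j).
\end{equation}
Sample points always exist with $\Lambda=2M$. Choose them in order of non-decreasing $\rho_j$, with $|a_j-\zeta_j|\leq\rho_j$ and with $a_j$ at distance at least $\rho_j/M$ from the points already chosen. A comparison of areas shows that this is possible.

\begin{prop}\label{upper}
Let $a_j$ be sample points, and suppose that $\prod_{j>r,\,\rho_j=0}(y-\zeta_j)$ divides $Q$. Put $\delta(y)=\min_i|y-\zeta_i|$, and put $S_j=|Q(a_j)|/\Pi_j(\rho_j)$ when $\rho_j>0$. Then for $y\in[-1,1]$ with $P(y)\neq0$,
\begin{equation}\label{pointwise}
\left|\frac{Q(y)}{P(y)}\right|\lesssim\delta(y)^{-r}\Big(\|Q\|+\sum_{\rho_j>0}\frac{S_j\,\rho_j^{r+1}}{|y-\zeta_j|+\rho_j}\Big).
\end{equation}
Consequently,
\begin{equation}\label{integral}
I\lesssim\|Q\|^{\p}+\sum_{\rho_j>0}S_j^{\p}\,\rho_j\log(2/\rho_j).
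\end{equation}
\end{prop}

\begin{proof}
If $r\geq M$, then \eqref{pointwise} follows from $|P|\geq\delta^M\gtrsim\delta^r$. So assume $r<M$ and let $F=\prod_{j>r}(y-a_j)$. By \eqref{sample}, the zeros $a_j$ with $\rho_j>0$ are simple. The other zeros are cancelled by $Q$. Hence
\begin{equation}\label{partial}
\frac{Q(y)}{F(y)}=H(y)+\sum_{\rho_j>0}\frac{Q(a_j)}{F'(a_j)(y-a_j)},
\end{equation}
where $H$ is the quotient in the division of $Q$ by $F$. Since $F$ is monic with bounded coefficients, $|H|\lesssim\|Q\|$ on $[-1,1]$. We now apply Lemma \ref{sort} twice.

First take $t_i=|y-\zeta_i|$. Since $y$ is real, $\eta_j\leq t_j$, and therefore $\eta_j+|\zeta_i-\zeta_j|\leq t_i+2t_j$. It follows that $\rho_j\leq3\tau_j$. Also $t_j\leq\tau_j$. So
\begin{equation}\label{V}
\prod_{j>r}(|y-\zeta_j|+\rho_j)\lesssim\prod_{j>r}\tau_j\leq|P(y)|\,\delta(y)^{-r}.
\end{equation}

Next fix $j$ with $\rho_j>0$ and take $t_i=\rho_j+|\zeta_i-\zeta_j|$. By \eqref{rho}, the $r$ smallest $t_i$ are at most $2\rho_j$. For $i>r$, using the set $X\in\mathcal X_i$ that attains $\rho_i$ gives $\tau_i\leq t_i+\rho_i$. The right side equals $2\rho_j$ if $i=j$. By \eqref{sample}, it is $\lesssim|a_i-a_j|$ if $i\neq j$. Therefore
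\begin{equation}\label{Fprime}
\Pi_j(\rho_j)=\prod_{i=1}^Mt_i\leq(2\rho_j)^r\prod_{i>r}\tau_i\lesssim\rho_j^{r+1}|F'(a_j)|.
\end{equation}
Multiply \eqref{partial} by $F/P$, and use $|y-a_i|\lesssim|y-\zeta_i|+\rho_i$ together with \eqref{V} and \eqref{Fprime}. This proves \eqref{pointwise}.

Since $r\p<1$, we have $\int_{-1}^1\delta^{-r\p}dy\lesssim1$. Since $|y-\zeta_j|\geq\delta(y)\geq\min_i|y-\Re\zeta_i|$, we also have
\[
\int_{-1}^1\frac{\delta(y)^{-r\p}\,dy}{(|y-\zeta_j|+\rho_j)^{\p}}
\leq2M\int_0^2\frac{s^{-r\p}\,ds}{(s+\rho_j)^{\p}}
\lesssim\rho_j^{1-(r+1)\p}\log(2/\rho_j).
\]
The last step uses $r\p<1\leq(r+1)\p$. Now \eqref{integral} follows from \eqref{pointwise}.
\end{proof}

\section{Characterization of local integrability}\label{sectest}

We return to $P$ as in \eqref{factor}. On the ray that attains $K_j$ we see that $K_i\geq\min\{K_j,\Ord(\zeta_i-\zeta_j)\}$. Hence
\begin{equation}\label{ultra}
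O_{ij}=\min\{\Ord(\zeta_i-\zeta_j),K_j\},\qquad O_{il}\geq\min\{O_{ij},O_{jl}\}.
\end{equation}
As $n_j\leq K_j$, it follows that
\begin{equation}\label{wP}
w_j=\sum_{i=1}^M\min\{\Ord(\zeta_i-\zeta_j),n_j\}=O(n_j,\zeta_j,P).
\end{equation}

For use in the next section, we allow fractional powers of $x$ in the numerator.

\begin{prop}\label{equiv}
Let $Q\in\C\{x^{1/k}\}[y]$ have degree at most $M$ in $y$. The following are equivalent.
\begin{enumerate}
\item[(a)] On every ray, $I(x)=\int_{-1}^1|Q(x,y)/P(x,y)|^{\p}dy$ is integrable in $x$ near $0$.
\item[(b)] $G$ divides $Q$, and \eqref{mainineq} holds.
\item[(c)] $G$ divides $Q$, and $\Ord Q(x,a_j(x))>w_j-(n_j+1)/\p$ for all $j\in J$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (a). Fix $j$ and work on a ray that attains $K_j$. Suppose $K_j=\infty$ and $\zeta_j$ has multiplicity $\mu$. Then $\zeta_j$ is real on this ray, and Lemma \ref{lower} gives $\partial_y^\nu Q(x,\zeta_j(x))=0$ for $\nu<\mu-r$ and almost every small $x$. These identities then hold as power series, so $G$ divides $Q$.

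If $j\in J$, then $|\Im\zeta_j|\lesssim|x|^{n_j}$ on the ray, so Lemma \ref{lower} applies with $\rho=|x|^{n_j}$. We have $T_j(\rho)\approx|x|^{O(n_j,\zeta_j,Q)}$, and $\Pi_j(\rho)\approx|x|^{w_j}$ by \eqref{wP}. Integrability forces $n_j+\p\,(O(n_j,\zeta_j,Q)-w_j)>-1$, which is \eqref{mainineq}.

Condition (b) implies (c) because $\Ord(a_j-\zeta_j)\geq n_j$.

Assume (c) and fix any ray. For a small constant $c>0$, the numbers $\eta_j=c|x|^{K_j}$ satisfy $\eta_j\leq|\Im\zeta_j(x)|$ when $x$ is small. By \eqref{ultra}, $\eta_j+|\zeta_i-\zeta_j|\approx|x|^{O_{ij}}$. Hence $\rho_j\approx|x|^{n_j}$ for $j>r$, and $\Pi_j(\rho_j)\approx|x|^{w_j}$ for $j\in J$. In particular, the divisibility hypothesis of Proposition \ref{upper} is divisibility by $G$. By \eqref{generic}, the $a_j(x)$ are sample points with $\Lambda$ independent of $x$. So \eqref{integral} gives
\[
I(x)\lesssim1+\log(1/|x|)\sum_{j\in J}|Q(x,a_j(x))|^{\p}\,|x|^{n_j-\p w_j}.
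\]
By (c), each summand is $O(|x|^s)$ for some $s>-1$. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{test}]
Multiples of $P$ belong to $\mcI_P^\infty$, and by \eqref{wP} they satisfy the conditions of the theorem. By Weierstrass division we may therefore assume that $Q\in\C\{x\}[y]$ has degree less than $M$. For each $\epsilon>0$, the function $Q/P$ is bounded on $\epsilon\leq|y|\leq1$ when $x$ is small. So $Q\in\mcI_P^{\p}$ is equivalent to (a), and Proposition \ref{equiv} proves the first claim.

For $\p\geq1$ we have $r=0$, and $G,n_j,w_j$ do not depend on $\p$. All finite orders lie in $\frac1k\mathbb Z$. So for large $\p$, \eqref{mainineq} says that $O(n_j,\zeta_j,Q)\geq w_j$. The numbers $S_j$ are then bounded as $x\to0$, and \eqref{pointwise} shows that $Q/P$ is bounded.
\end{proof}

\section{Generators and dimensions of the integrability ideals}\label{secgens}

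We start with a counting property of the $n_j$. For $\lambda>0$, a \emph{cluster of level $\lambda$} is a nonempty set of the form $\{i:O_{ij}\geq\lambda\}$. By \eqref{ultra}, such a cluster equals $\{i:O_{il}\geq\lambda\}$ for each of its members $l$. In particular, distinct clusters of the same level are disjoint.

\begin{lemma}\label{count}
A cluster $D$ of level $\lambda$ contains exactly $\max\{\#D-r,0\}$ indices $l>r$ with $n_l\geq\lambda$. Consequently,
\begin{equation}\label{wC}
w_j=rn_j+\sum_{i>r}C_{ij}\qquad\text{for }j\in J .
\end{equation}
\end{lemma}

\begin{proof}
An index $l\in D$ satisfies $l>r$ and $n_l\geq\lambda$ exactly when $D$ has at least $r+1$ elements that are $\leq l$. This proves the first claim. For $0<\lambda\leq n_j$ it gives
\[
\#\{i:O_{ij}\geq\lambda\}=r+\#\{i>r:C_{ij}\geq\lambda\}.
\]
Integrating over $0<\lambda\leq n_j$ yields \eqref{wC}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gens}]
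Let $\mcL$ be the vector space of those $R\in\C\{x^{1/k}\}[y]$ of degree at most $N$ for which $GR$ satisfies the conditions of Proposition \ref{equiv}. For $j\in J$, \eqref{generic} gives $\Ord G(x,a_j)=\sum_{i>r,\,i\notin J}C_{ij}$. Using (c), \eqref{wC}, and $C_{jj}=n_j$, we find that $R\in\mcL$ if and only if
\begin{equation}\label{Lcond}
\Ord R(x,a_j)>b_j+\sum_{i\in J\setminus\{j\}}C_{ij}\qquad\text{for all }j\in J .
\end{equation}
The substitutions $x^{1/k}\mapsto\theta x^{1/k}$ with $\theta^k=1$ fix $P$ and $G$ and permute the rays. By (a), they preserve $\mcL$. Averaging over $\theta$ shows that $\mcL$ is preserved by deleting the non-integer powers of $x$.

Let $\Phi_m=\prod_{j\in J\setminus J_m}(y-a_j)$, which is monic of degree $N-m$. Clearly $\Phi_0\in\mcL$. Now let $m\geq1$ and $R=c(x)\Phi_m$. The inequality in \eqref{Lcond} is trivial for $j\notin J_m$, and for $j\in J_m$ it reads
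\[
\Ord c>b_j+\sum_{i\in J_m\setminus\{j\}}C_{ij}.
\]
By \eqref{greedy}, we conclude that
\begin{equation}\label{single}
c\,\Phi_m\in\mcL\iff\Ord c>e_m\iff c\,\Phi_m\text{ satisfies \eqref{Lcond} for }j=j_m .
\end{equation}
So $x^{\kappa_m}\Phi_m\in\mcL$. After averaging, $F_0$ and $x^{\kappa_m}F_m$ lie in $\mcL$. Thus the proposed generators belong to $\mcI_P^{\p}$.

Next we claim that if $m\geq1$ and $R\in\mcL$ has degree at most $N-m$, then its coefficient of $y^{N-m}$ has order greater than $e_m$. Write $R=\sum_{l=m}^Nc_l(x)\Phi_l$, so that the coefficient in question is $c_m$. All terms but the last vanish at $y=a_{j_N}$. By \eqref{single}, $c_N\Phi_N\in\mcL$. Subtract this term, evaluate at $a_{j_{N-1}}$, and continue. In the end we get $c_m\Phi_m\in\mcL$, which proves the claim.

Now $F_0$ is a Weierstrass polynomial of degree $N$, and $F_m$ is monic of degree $N-m$. So every element of $(G)$ can be written uniquely as
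\[
Q=G\Big(HF_0+\sum_{m=1}^Nc_m(x)F_m\Big),\qquad H\in\C\{x,y\},\quad c_m\in\C\{x\}.
\]
Suppose $Q\in\mcI_P^{\p}$. Then $\sum c_mF_m\in\mcL$, and the claim gives $\Ord c_1>e_1$. Since $c_1\in\C\{x\}$, this means $\Ord c_1\geq\kappa_1$. Hence $c_1F_1\in\mcL$, and we may subtract it and repeat with $c_2,\dots,c_N$. Thus $Q\in\mcI_P^{\p}$ if and only if $\Ord c_m\geq\kappa_m$ for all $m$. As $\mcI_P^{\p}\subset(G)$ by Theorem \ref{test}, both assertions follow.
\end{proof}

\subsection{The stable case}

The only consequence of stability that we need is that the finite $O_{ij}$, and hence the finite $n_j$ and $C_{ij}$, are positive integers.

\begin{proof}[Proof of Theorem \ref{dim}]
Let $B$ consist of the first $\min\{r,N\}$ elements of $J$ in the order $\prec$. We claim that
\begin{equation}\label{chain}
C_{ij}=n_j\qquad\text{whenever }j\in B\text{ and }j\prec i .
\end{equation}
If not, then $\lambda=O_{ij}<n_j\leq n_i$. Let $D$ be the cluster of level $\lambda$ containing $i$ and $j$. By Lemma \ref{count}, it contains $\#D-r$ indices with $n_l\geq\lambda$. Those with $n_l\geq\lambda+1$ lie in disjoint clusters $D'\subset D$ of level $\lambda+1$, and each $D'$ contains $\max\{\#D'-r,0\}$ of them. The indices $i$ and $j$ lie in different $D'$, so at least two of these numbers are positive, and their sum is at most $\#D-2r$. Therefore at least $r$ indices have $n_l=\lambda<n_j$. This contradicts $j\in B$.

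In \eqref{greedy}, let us break ties by choosing the $\prec$-last index. Suppose $j\in B$ and $j\prec i$, with both in $J_m$. Then $b_i\geq b_j$, because $r+1-1/\p\geq0$. For every other $l\in J_m$, \eqref{ultra} and \eqref{chain} give $C_{li}\geq\min\{C_{lj},C_{ij}\}=C_{lj}$. So $j$ is not chosen at this step. It follows that for $m\leq\#B$, the set $J_m$ consists of the first $m$ elements of $J$, and $\kappa_m$ is the $m$-th summand in the theorem.

For $m>r$, both $\lfloor e_m\rfloor+1$ and the expression in the $m$-th summand have the form $\lfloor b_j\rfloor+1$ plus at least $r$ of the numbers $C_{ij}\geq 1$. Since $b_j\geq-1/\p\geq-r-1$, they are non-negative, and the maximum with $0$ can be dropped. Summed over $m>r$, both give
\[
\sum_{j\in J\setminus B}(\lfloor b_j\rfloor+1)+\sum C_{ij},
\]
where the last sum is over the two-element subsets $\{i,j\}$ of $J$ that are not contained in $B$. So the stated formula equals $\sum_m\kappa_m$, which is the dimension by Theorem \ref{gens}.
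\end{proof}

\section{Local integrability in more variables}\label{sechigh}

We use two classical results to construct charts.

\emph{Resolution of singularities} (\cite{Hir}; see \cite[Theorem 2.3]{Wat} for this form). Let $f\not\equiv0$ be real analytic near $0\in\R^d$ with $f(0)=0$. There is a proper analytic map $\pi$ from a real analytic manifold onto a neighborhood of $0$ which is an isomorphism over $\{f\neq0\}$ and has the following property. Each point of $\pi^{-1}(0)$ is the center of coordinates $v$ in which $f\circ\pi$ and $\det\pi'$ are monomials times units.

\emph{The Abhyankar-Jung theorem} (see \cite{PR}). If the discriminant of a Weierstrass polynomial in $\C\{v_1,\dots,v_d\}[y]$ is a monomial times a unit, then its roots lie in $\C\{v_1^{1/k},\dots,v_d^{1/k}\}$ for some $k$.

\begin{lemma}\label{atlas}
Every Weierstrass polynomial $P\in\C\{x_1,\dots,x_d\}[y]$ has an atlas.
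\end{lemma}

\begin{proof}
Let $\bar P$ be obtained by conjugating the coefficients of $P$, and let $W$ be the product of the distinct irreducible Weierstrass factors of $P\bar P$. Then $W$ has real coefficients and a discriminant $\Delta(x)\not\equiv0$. Resolve $f=|x|^2\Delta$. At a point of $\pi^{-1}(0)$, both $|\pi|^2$ and $\Delta\circ\pi$ are monomials times units, since their product is. So the roots of $W(\pi(v),y)$ are power series in $v_1^{1/k},\dots,v_d^{1/k}$.

For small $\epsilon>0$ and each choice of signs, put $\sigma(u)=\pi(\pm(\epsilon u_1)^k,\dots,\pm(\epsilon u_d)^k)$. The roots of $W(\sigma(u),y)$ are analytic, and they include all $\zeta_j$ and $\bar\zeta_j$. Their differences divide $\Delta\circ\sigma$, so they are monomial. The map $\sigma$ is injective on $(0,1)^d$ because $f\circ\sigma\neq0$ there. Thus $\sigma$ is a chart. The $2^d$ choices of signs account for a neighborhood of the given point. Since $\pi$ is proper and onto, finitely many such charts cover a neighborhood of $0$.
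\end{proof}

The next lemma explains why it is enough to test one face at a time.

\begin{lemma}\label{monomial}
Let $\beta\neq0$ be a multi-index, $\epsilon>0$, and $\Omega=\{u\in[0,1]^d:u^\beta\leq\epsilon\}$. Let $h\not\equiv0$ be analytic on a connected neighborhood of $\Omega$, and let $m_l$ be the exponent of the highest power of $u_l$ dividing $h$ at $0$. Then $|h|\lesssim u^m$ on $\Omega$. For $\gamma\in\R^d$, the function $|h|^{\p}u^\gamma$ is integrable on $\Omega$ if and only if $\p m_l+\gamma_l>-1$ for all $l$. In that case it remains integrable after multiplication by $1+\sum_l|\log u_l|$.
\end{lemma}

\begin{proof}
If $u\in\Omega$, then the box $\prod_l[0,u_l]$ lies in $\Omega$. In particular $\Omega\cap\{u_l=0\}$ is connected. By the identity theorem, $h$ is divisible by $u_l^{m_l}$ near every point of this set. Hence $h/u^m$ is analytic near every point of the compact set $\Omega$, and so it is bounded there. This gives $|h|\lesssim u^m$, and it shows that the inequalities are sufficient, with or without the logarithms. Conversely, for almost all small values of the other variables we have $|h|\approx u_l^{m_l}$ as $u_l\to0$. So the inequalities are necessary by Fubini's theorem.
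\end{proof}

\begin{proof}[Proof of Theorem \ref{highdim}]
Formulas \eqref{ultra} and \eqref{wP} hold for each face, for the same reasons as before. As in the proof of Theorem \ref{test}, we may therefore assume that $Q$ is a polynomial in $y$ of degree less than $M$. Then $Q\in\mcI_P^{\p}$ if and only if $I(x)=\int_{-1}^1|Q/P|^{\p}dy$ is integrable near $0\in\R^d$.

Given a chart $\sigma$, write $\mathbf A$, $\mathbf O_{ij}$, $\mathbf n_j$, $\mathbf w_j$ for the vectors whose entries are $A_E$, $O_{ij}^E$, $n_j^E$, $w_j^E$ as $E$ runs over the $d$ faces. Let $\mathbf 1=(1,\dots,1)$. We have $|\det\sigma'|\approx u^{\mathbf A-\mathbf 1}$, and $|\sigma|^2\approx u^\beta$ for some $\beta\neq 0$. Take $\Omega$ as in Lemma \ref{monomial}, with $\epsilon$ so small that the coefficients of $Q(\sigma(u),y)$ are analytic near $\Omega$ and $|\zeta_j|\leq1/4$ on $\Omega$. The sets $\sigma(\Omega)$ cover a neighborhood of $0$, and they shrink to $0$ with $\epsilon$. So $Q\in\mcI_P^{\p}$ if and only if
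\begin{equation}\label{pullback}
\int_\Omega I(\sigma(u))\,u^{\mathbf A-\mathbf 1}\,du<\infty
\end{equation}
for every chart and small $\epsilon$.

Suppose that two monomial functions, with exponents $\alpha$ and $\alpha'$, have a difference that is monomial or zero. Then $\alpha\leq\alpha'$ or $\alpha'\leq\alpha$ entrywise \cite[Lemma 4.7]{BM}. Indeed, otherwise the difference divided by $u^{\min\{\alpha,\alpha'\}}$ would vanish at $0$ without being divisible by any $u_l$. For fixed $j$, it follows that the exponents of $\bar\zeta_j-\zeta_j$ and of the $\zeta_i-\zeta_j$ are totally ordered. Here the zero function has exponent $(\infty,\dots,\infty)$.

Apply Section \ref{onevar} with $\eta_j=|\Im\zeta_j(u)|$, at points $u\in\Omega$ with positive coordinates. The total ordering gives
\[
\eta_j+|\zeta_i-\zeta_j|\approx u^{\mathbf O_{ij}},\qquad\rho_j\approx u^{\mathbf n_j},\qquad\Pi_j(\rho_j)\approx u^{\mathbf w_j}\qquad(j\in J_\sigma),
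\]
and $\rho_j=0$ for the other $j>r$. Also
\[
T_j(\rho_j)\approx\sum_\nu|h_{j\nu}(u)|,\qquad\text{where } h_{j\nu}(u)=u^{\nu\mathbf n_j}(\partial_y^\nu Q)(\sigma(u),\zeta_j(u)).
\]
Since $O^E(n_j^E,\zeta_j,Q)=\min_\nu\Ord_Eh_{j\nu}$, Lemma \ref{monomial} shows that the inequalities \eqref{highineq} hold for $\sigma$ if and only if all the functions
\begin{equation}\label{testfns}
|h_{j\nu}(u)|^{\p}\,u^{\mathbf n_j-\p\mathbf w_j+\mathbf A-\mathbf 1}\qquad(j\in J_\sigma,\ 0\leq\nu<M)
\end{equation}
are integrable on $\Omega$.

Suppose \eqref{pullback} holds. The first part of Lemma \ref{lower}, with $\rho=\rho_j$, shows that the functions \eqref{testfns} are integrable. The second part shows that if $\zeta_j$ is identically real and has multiplicity $\mu$, then $(\partial_y^\nu Q)(\sigma(u),\zeta_j(u))=0$ for $\nu<\mu-r$ and almost every $u\in\Omega$. So $G_\sigma$ divides $Q(\sigma(u),y)$.

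Conversely, suppose the conditions of the theorem hold. Divisibility by $G_\sigma$ extends from a neighborhood of $0$ to all of $\Omega$ by the identity theorem. For each $u$, choose sample points with $\Lambda=2M$. Taylor's formula gives $|Q(\sigma(u),a_j)|\lesssim T_j(\rho_j)$, so \eqref{integral} yields
\[
I(\sigma(u))\lesssim1+\Big(1+\sum_l|\log u_l|\Big)\sum_{j\in J_\sigma}\sum_\nu|h_{j\nu}(u)|^{\p}\,u^{\mathbf n_j-\p\mathbf w_j}.
\]
By Lemma \ref{monomial}, \eqref{pullback} holds.

Finally, for large $\p$ we have $r=0$, and \eqref{highineq} says that $\Ord_Eh_{j\nu}\geq w_j^E$ for all $\nu$. Then $|h_{j\nu}|\lesssim u^{\mathbf w_j}$ by Lemma \ref{monomial}. So the $S_j$ are bounded, and $Q/P$ is essentially bounded near $0$ by \eqref{pointwise}.
\end{proof}

\begin{example}
In the half-plane, $3-z_1-z_2-z_3$ has the single root
\[
\zeta=-(x_1+x_2)-2i(x_1^2+x_1x_2+x_2^2)+\cdots
\]
(see \cite{BKPS2}). Let $P=(y-\zeta)^M$. The maps $\epsilon(\pm u_1,\pm u_1u_2)$ and $\epsilon(\pm u_1u_2,\pm u_1)$ form an atlas. On the faces $u_2=0$ we have $n_j=w_j=0$, and the test is vacuous. On the faces $u_1=0$ we have $A_E=2$, $n_j=2$, and $w_j=2M$. Give $x_1,x_2$ weight $1$ and give $x_1+x_2+y$ weight $2$. Then for every $\p>0$, the ideal $\mcI_P^{\p}$ consists of the series of weighted order greater than $2M-4/\p$. $\diamond$
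\end{example}

\section{Stable polynomials with a prescribed local model}\label{secreal}

We build a rational function with positive imaginary part on $\uhp^{d+1}$ whose zero set is very close to a hyperplane near $0$. We then perturb its Taylor polynomial. The building block has one variable.

\begin{lemma}\label{pick}
For each $L\geq1$ there is a bounded rational function $\psi:\uhp\to\uhp$, with its only pole at $-i$, such that
\[
\Im\psi(t)=\frac{t^{2L}}{(1+t^2)^L}\quad(t\in\R),\qquad\psi(t)=\psi_0(t)+O(t^{2L})\quad(t\to0),
\]
where $\psi_0$ is an odd real polynomial with $\psi_0'(0)>0$.
\end{lemma}

\begin{proof}
Let $R$ be the principal part of $t^{2L}/(1+t^2)^L$ at $-i$. On $\R$ we have $t^{2L}/(1+t^2)^L=1+2\Re R(t)$. Put $\psi=i(1+2R)-c$, with the real constant $c$ chosen so that $\psi(0)=0$. Then $\psi$ is bounded on $\uhp$ and has the stated imaginary part, so it maps $\uhp$ into $\uhp$. This forces $\psi'(0)>0$. The Taylor coefficients of $\psi$ of degree less than $2L$ are real. The function $-\overline{\psi(-\bar t)}$ is bounded and analytic on $\uhp$, vanishes at $0$, and has the same imaginary part as $\psi$ on $\R$. So it equals $\psi$, and the real Taylor coefficients of even degree vanish.
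\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}]
Write $z=(x,y)$ and $f(z)=y+q(x)+ig(x)$. Since $g\geq0$, we have $\nabla g(0)=0$. After scaling the $x_l$ by positive constants, the linear part of $f$ is $\ell(z)=z_1+\dots+z_{d+1}$. By the \L ojasiewicz inequality, $g(x)\gtrsim|x|^{2L-1}$ near $0$ for some $L$. As $|z|\lesssim|x|+|y+q(x)|$, it follows that
\begin{equation}\label{loj}
|z|^{2L}=o(|f(z)|)\qquad\text{as }z\to0\text{ in }\R^{d+1}.
\end{equation}

Take $\psi$ from Lemma \ref{pick} and set
\[
\Psi(z)=\sum_{l=1}^{d+1}\psi(z_l),\qquad\Psi^*(z)=\sum_{l=1}^{d+1}\psi(\ell(z)-z_l).
\]
Both have positive imaginary part on $\uhp^{d+1}$, and
\begin{equation}\label{room}
\Im\Psi(z)\geq c\min\{1,|z|^{2L}\}\qquad\text{on }\R^{d+1}
\end{equation}
for some $c>0$. Since $\psi_0$ is odd, $\psi_0(z_l)+\psi_0(\ell-z_l)$ is divisible by $\ell$. Hence
\[
\Psi+\Psi^*=U\ell+O(|z|^{2L})
\]
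for a real polynomial $U$ with $U(0)=(d+1)\psi_0'(0)>0$.

Let $f_\epsilon(z)=f(\epsilon z)/\epsilon$, so that $f_\epsilon-\ell=O(\epsilon)$ on the unit ball of $\C^{d+1}$. The functions $z_l/(z_l+i)$ are local coordinates at $0$. So there is a polynomial $h_\epsilon$ in these functions, of degree less than $2L$, which agrees with $U\cdot(f_\epsilon-\ell)$ up to $O(|z|^{2L})$. Its coefficients are $O(\epsilon)$. With $C$ independent of $\epsilon$, we therefore have $|h_\epsilon|\leq C\epsilon$ on $\overline{\uhp}^{\,d+1}$ and, by the Schwarz lemma,
\[
|h_\epsilon-U\cdot(f_\epsilon-\ell)|\leq C\epsilon|z|^{2L}\qquad\text{for }|z|\leq1/2 .
\]
On a fixed real neighborhood of $0$, the imaginary part of $U\cdot(f_\epsilon-\ell)$ is $U(z)g(\epsilon x)/\epsilon\geq0$. Consequently $\Im h_\epsilon\geq-C'\epsilon\min\{1,|z|^{2L}\}$ on all of $\R^{d+1}$.

Fix a small $\epsilon$ with $C'\epsilon\leq c$. By \eqref{room}, the function $\Psi+h_\epsilon$ has non-negative imaginary part on $\R^{d+1}$. It is bounded and analytic on $\overline{\uhp}^{\,d+1}$, so the Poisson formula gives the same inequality on $\uhp^{d+1}$. Thus
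\[
\Theta=\Psi+\Psi^*+h_\epsilon=Uf_\epsilon+O(|z|^{2L})
\]
has positive imaginary part on $\uhp^{d+1}$. The product
\[
P_0=\Theta\prod_{l=1}^{d+1}(z_l+i)^{2L}(\ell-z_l+i)^{2L}
\]
is then a polynomial with no zeros in $\uhp^{d+1}$, and so is $P(z)=P_0(z/\epsilon)$. Near $0$ we have $P=Vf+O(|z|^{2L})$ with $V$ a unit. By \eqref{loj}, $|P|\approx|f|$ near $0$ in $\R^{d+1}$.

For the last assertion, write $Q=Q(x,-q(x))+(y+q(x))Q_1$. The second term divided by $P$ is bounded. For the first term, it suffices to note that if $\p>1$, $\delta>0$ is fixed, and $x$ is small, then
\[
\int_{|y|<\delta}\frac{dy}{(|y+q(x)|+g(x))^{\p}}\approx g(x)^{1-\p}.\qedhere
\]
\end{proof}

\end{document}
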